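\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{Claim:} #1\par\smallskip\noindent}

\title{Robust Flows over Time: Tight Bounds for Temporally Repeated Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximum flows over time with horizon $T$ in networks where an adversary may delay up to $\Gamma$ edges. Gottschalk, Koster, Liers, Peis, Schmand and Wierz proved that temporally repeated flows are within a factor $O(\eta k\log T)$ of optimal, where $\eta$ and $k$ are parameters of the instance. They asked whether this is tight for $k>1$ and whether $\eta$ is needed.

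We show that the worst-case gap is $\Theta(\eta k\log(1+T/(\eta k)))$ for all values of the three parameters. Our upper and lower bounds are explicit and differ by a factor of at most two. They coincide for $\eta=1$, and for $k\ge2$ they give the leading constant $(\eta+1)k$ in front of $\ln T$. The gap can equal $T$ even if only one edge is delayed. Finally, for instances with $T$-bounded path length we remove both $\eta$ and $k$: the worst-case gap is $\Theta(\log T)$. This yields a polynomial-time $O(\log T)$-approximation for these instances.
\end{abstract}

\section{Introduction}

In a flow over time, edges have travel times as well as capacities, and the basic task is to deliver as much flow as possible by a deadline $T$. Ford and Fulkerson \cite{FF} showed that it is optimal to choose one static flow and to feed each of its paths for as long as the flow still arrives in time. Such \emph{temporally repeated flows} are easy to describe and to operate, so it is natural to ask how good they remain when travel times are uncertain.

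Gottschalk et al.\ \cite{G} studied this question in the robustness model of Bertsimas and Sim \cite{BS}. A flow is fixed on paths, and then an adversary delays at most $\Gamma$ edges. The flow must respect the capacities in every scenario, and its value is the amount that arrives on time in the worst one. The \emph{optimality gap} of an instance is the ratio between the values of a best general solution and a best temporally repeated flow. In this paper we determine how large the gap can be.

\paragraph{Related Work.}
The main theorem of \cite{G} bounds the gap by $O(\eta k\log T)$. Here $k$ is the number of points in time needed to meet all time windows in which paths can use an edge, and $\eta$ is the largest factor by which a scenario can reduce the throughput of a path without destroying it. The same paper gives instances with gap $T$, in which $k$ and $\Gamma$ are of order $T$, and instances with $k=\eta=1$ and gap $\sum_{i\le T}1/i$. The latter have \emph{$T$-bounded path length}: no scenario makes a path longer than $T$. For such instances, an optimal temporally repeated flow can be computed in polynomial time \cite{G}. Tightness for $k>1$ and the necessity of $\eta$ are posed there as open problems.

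Biefel et al.\ \cite{B} proved that finding an optimal general solution is NP-hard already for $\Gamma=1$, and introduced less conservative models. The static problem is polynomial for $\Gamma=1$ \cite{ACN}, and NP-hard both when $\Gamma$ is part of the input \cite{DM} and for every fixed $\Gamma\ge2$ \cite{M}. We are not aware of an earlier improvement of the bounds on the gap in \cite{G}.

\paragraph{Our Contribution.}
For an integer $T\ge1$ and a real $\lambda\ge1$, let
\[
\Phi(T,\lambda)=\sum_{n=1}^{T}\frac1{\lceil n/\lambda\rceil}.
\]
Since $\frac{\lambda}{n+\lambda}\le\frac1{\lceil n/\lambda\rceil}\le\frac{2\lambda}{n+\lambda}$, we have $\Phi(T,\lambda)=\Theta(\lambda\log(1+T/\lambda))$. We prove that the gap never exceeds $\Phi(T,(\eta+1)k)$, and that this is tight within a factor of two for all $T$, $k$ and $\eta$ (Theorem~\ref{thm:main}). This answers both questions of \cite{G}. In particular, $\eta$ is needed: for $k=1$ and $\eta=T$ the gap can be arbitrarily close to $T$. The bound is exact for $\eta=1$, and its leading constant is correct whenever $k\ge2$. Limiting the adversary does not help in general, as the gap can be $T$ for $\Gamma=1$ (Proposition~\ref{prop:one}).

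For $T$-bounded path length we prove the bound $O(\log T)$, with no dependence on $\eta$ or $k$ (Theorem~\ref{thm:bounded}). This matches the lower bound of \cite{G}. It does not follow from a bound in terms of $\eta$ and $k$, since $\eta$ can equal $T$ on these instances. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
instances & upper bound in \cite{G} & worst-case gap (this paper)\\
\midrule
all & $O(\eta k\log T)$ & $\Theta(\eta k\log(1+T/(\eta k)))$\\
$\Delta\in\{0,\infty\}$ & $O(k\log T)$ & exactly $\Phi(T,2k)$\\
$T$-bounded path length & $O(\eta k\log T)$ & $\Theta(\log T)$\\
\bottomrule
\end{tabular}
\caption{Bounds on the optimality gap of temporally repeated flows.}
\label{tab}
\end{table}

\paragraph{Outline.}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:bounds} proves the lower and upper bounds for arbitrary instances. Section~\ref{sec:bounded} treats $T$-bounded path length, and Section~\ref{sec:open} lists what remains open.

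\section{Model of the Robust Maximum Flow over Time Problem}
\label{sec:model}

\paragraph{Instances.}
An instance consists of a directed multigraph $G=(V,E)$ with source $s$ and destination $d$, capacities $u_e\in\mathbb N$, travel times $\tau_e\in\mathbb Z_+$, delays $\Delta_e\in\mathbb Z_+\cup\{\infty\}$, and integers $T\ge1$ and $\Gamma\ge0$. A \emph{scenario} is a set $z\subseteq E$ with $|z|\le\Gamma$; we write $z_e$ for its indicator. Unless stated otherwise, a path is a simple $s$-$d$-path. We write $g(F)=\sum_{e\in F}g_e$, and $P[v,v']$ for a subpath of $P$. For a vertex $v$ on $P$, let
\[
\tau_P^v(z)=\tau(P[s,v])+\Delta(P[s,v]\cap z),\qquad
L_P(z)=\max\{0,\,T-\tau_P^d(z)\},\qquad L_P=L_P(\emptyset).
\]

\paragraph{General Solutions.}
It suffices to consider flow rates that are constant between consecutive integers \cite[Section~2]{G}, which gives the following discrete form. A \emph{particle} is a pair $q=(P,\theta)$ of a path and an integer $0\le\theta<L_P$. In scenario $z$ it enters the edge $(v,v')\in P$ at time $\theta+\tau_P^v(z)$, and it \emph{survives} if $\theta<L_P(z)$. A surviving particle enters all its edges before time $T$, and it also survives in every subset of $z$.

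A \emph{general solution} assigns a mass $f_q\ge0$ to each particle. For every scenario, edge $e$ and integer $t<T$, the mass entering $e$ at time $t$ must be at most $u_e$. No constraint applies at times $t\ge T$. The value of $f$ is the minimum surviving mass over all scenarios, and $\OPT$ is the maximum value.

\paragraph{Temporally Repeated Flows.}
A temporally repeated flow is a vector $x\ge0$ on paths with $\sum_{P\ni e}x_P\le u_e$ for all $e$. Its value is $\min_z\sum_Px_PL_P(z)$, and $\TR$ is the maximum value. If $\OPT>0$, the optimality gap is $\OPT/\TR$.

\paragraph{Parameters.}
An instance has \emph{distortion at most $\eta$} if $L_P\le\eta L_P(z)$ whenever $L_P(z)>0$. The least such $\eta\ge 1$ is the parameter of \cite{G}; it equals $1$ if all delays are $0$ or $\infty$. For a path with $L_P>0$ and an edge $e=(v,v')\in P$, let
\[
I_{e,P}=[\tau_P^v(\emptyset),\ \tau_P^v(\emptyset)+L_P].
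\]
The instance is \emph{$k$-coverable} if for every edge $e$ there are $k$ points, called \emph{witnesses}, such that each $I_{e,P}$ contains one of them. We disregard paths with $\tau(P)=T$, which carry no particles. Counting their one-point intervals can only increase $k$, so our upper bound remains valid under that reading. So does the order of the lower bound, by the remark after Proposition~\ref{prop:lower}.

\section{Bounds on the Optimality Gap of Temporally Repeated Flows}
\label{sec:bounds}

Let $\mathcal G(T,k,\eta)$ be the supremum of the gap over all $k$-coverable instances with horizon $T$ and distortion at most $\eta$, where $\Gamma$ is arbitrary.

\begin{theorem}\label{thm:main}
Let $T,k\ge1$ be integers, let $\eta\ge1$, and put $\kappa=(\eta+1)k$. Then
\[
\tfrac12\Phi(T,\kappa)\le\Phi\bigl(T,k\max\{2,\lfloor\eta\rfloor\}\bigr)\le\mathcal G(T,k,\eta)\le\Phi(T,\kappa).
\]
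In particular $\mathcal G(T,k,1)=\Phi(T,2k)$, and this value is attained with delays in $\{0,\infty\}$. If $k\ge2$ and $T\ge\kappa$, then
\[
\kappa\ln(T/\kappa)-\kappa\ln8\le\mathcal G(T,k,\eta)\le\kappa\ln(T/\kappa)+\kappa .
\]
\end{theorem}

\subsection{Lower Bounds}

As in the two examples of \cite[Section~4.1]{G}, a general solution lets many paths take turns on one edge, while a temporally repeated flow has to divide that edge among them. Our networks contain a \emph{bottleneck} $e^*=(v,v')$ with capacity $1$ and $\tau_{e^*}=\Delta_{e^*}=0$. All other edges have capacity $2T$, which exceeds or equals the total mass of each solution we use. An edge is \emph{breakable} if its delay is $\infty$ (a delay of $T$ has the same effect), and \emph{broken} if it is also in the scenario.

\paragraph{Layouts.}
We call $[t,t+1]$ \emph{slot} $t$. A \emph{layout} consists of $k$ disjoint \emph{blocks} of consecutive slots in $[0,T]$. Each block is split at an integer $t^*$, its witness, into a left and a right part, either of which may be empty. The parts are divided into \emph{groups}, and every slot receives numbers $a_t\le t<c_t\le b_t$.

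The right part is a single \emph{right group}, with $a_t=t^*$ and $b_t=c_t=t+1$. In the left part, $b_t=t^*$ and $c_t$ is the right endpoint of the group of $t$. There are two ways to form the \emph{left groups}.
\begin{itemize}
\item In a \emph{plain} layout, the left part is one group, and $a_t=t$.
\item In an \emph{$h$-geometric} layout, where $h\ge2$ is an integer, we proceed from left to right. When $y$ slots of the left part remain, the next $\lceil y/h\rceil$ of them form a group, and $a_t$ is its left endpoint.
\end{itemize}
In all cases $[a_t,c_t]$ lies inside the group of $t$.

Each slot will have an \emph{entry}, a subnetwork from $s$ to $v$, and an \emph{exit}, a subnetwork from $v'$ to $d$. To \emph{isolate} slot $t$ means to close one side of every other slot: the entry if that slot lies in an earlier group or in the same left group as $t$, and the exit otherwise.

\begin{lemma}\label{lem:layout}
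Let $i$ and $j$ be slots of a layout.
\begin{enumerate}
\item[(a)] If $a_i<b_j$, then $[a_i,b_j]$ contains the witness of the block of $j$.
\item[(b)] Suppose that $t$ is isolated, entry $i$ and exit $j$ are open, and $a_i<c_j$. Then $i$, $j$ and $t$ lie in one group. We have $t=i$ for a left group and $t=j$ for a right group, and $c_j-a_i=c_t-a_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t^*$ be that witness, so $b_j\ge t^*$. As $a_i<b_j$, slot $i$ lies in the block of $j$ or in an earlier one. Hence $a_i\le t^*$.

(b) Open entries lie in the group of $t$ or later, and open exits in the group of $t$ or earlier. Thus $a_i<c_j$ forces both into this group. In a left group only entry $t$ is open and $c$ is constant. In a right group only exit $t$ is open and $a$ is constant.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\mathcal G(T,k,\eta)\ge\Phi(T,k\max\{2,\lfloor\eta\rfloor\})$. For $\eta=1$, an instance with delays in $\{0,\infty\}$ has gap at least $\Phi(T,2k)$.
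\end{proposition}

\begin{proof}
Let $h=\lfloor\eta\rfloor$. Take a layout of all $T$ slots, plain if $h=1$ and $h$-geometric otherwise. The lengths of its parts are chosen below. Put $\ell_t=c_t-a_t$, let $J$ be the number of slots with $c_t<b_t$, and let $N>J$ be an integer.

Entry $t$ consists of $N$ parallel breakable edges with travel time $a_t$. Exit $t$ consists of one edge with travel time $0$ and delay $b_t-c_t$, followed by $N$ parallel breakable edges with travel time $T-b_t$. Set $\Gamma=N(T-1)+J$.

\claim{The instance is $k$-coverable and has distortion at most $\eta$.}
A path through entry $i$ and exit $j$ with $L_P>0$ has the interval $[a_i,b_j]$ on $e^*$, so Lemma~\ref{lem:layout}(a) applies. The point $0$ is a witness for all entry edges, and $b_j$ is a witness for the edges of exit $j$. If $0<L_P(z)<L_P$, then $j$ lies in a geometric left group and $L_P(z)=c_j-a_i>0$. This implies $a_i\le a_j$. Therefore
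\[
\frac{L_P}{L_P(z)}=\frac{b_j-a_i}{c_j-a_i}\le\frac{b_j-a_j}{c_j-a_j}=\frac{y}{\lceil y/h\rceil}\le h,\qquad\text{where }y=b_j-a_j.
\]

\claim{$\OPT\ge1-J/N$.}
For each $t$, take $N$ paths through entry $t$ and exit $t$ that share no breakable edge. Send mass $1/N$ on each at time $t-a_t$. Such a particle enters $e^*$ at time $t$ or never, so the solution is feasible. It survives unless one of its edges is broken, because $t-a_t<\ell_t$. The surviving mass is at least $(NT-\Gamma)/N$.

\claim{$\TR\le(\sum_t1/\ell_t)^{-1}$.}
Let $z^t$ delay the $J$ edges with finite positive delay and isolate $t$, closing an entry or exit by breaking its $N$ parallel edges. By Lemma~\ref{lem:layout}(b), each path $P$ has $L_P(z^t)>0$ for at most one $t$, and then $L_P(z^t)=\ell_t$. For an optimal $x$ we obtain
\[
\sum_t\frac{\TR}{\ell_t}\le\sum_Px_P\sum_t\frac{L_P(z^t)}{\ell_t}\le\sum_Px_P\le1,
\]
since all paths use $e^*$.

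\smallskip
It remains to choose the lengths. Let $g=\max\{1,h-1\}$, and number the slots of each part by $n=1,2,\dots$, starting at the witness. In right parts and plain left parts, $\ell_t=n$. A geometric group formed when $y$ slots remain has $\ell=\lceil y/h\rceil$ slots, all with $n\ge y-\ell+1>(h-1)(\ell-1)$. So $\ell_t\le\lceil n/g\rceil$ in every left part.

Among $k$ copies of the sequence $(1/n)_n$ and $k$ copies of $(1/\lceil n/g\rceil)_n$, each unit fraction occurs $k(g+1)$ times. Choose the parts to be initial segments that together contain $T$ largest terms. Then $\sum_t1/\ell_t\ge\Phi(T,k(g+1))$. Letting $N\to\infty$ proves the first assertion. For $\eta=1$ we have $J=0$, which gives the second.
\end{proof}

If paths with $\tau(P)=T$ are counted as well, the boundaries between blocks are the only further witnesses needed. The instance is then $(2k-1)$-coverable, which changes the bound by a constant factor only.

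The geometric groups lose a little, because all their slots share one value of $a_t$. To avoid this we move the finite delays in front of the bottleneck. Delayed flow can then collide on $e^*$, so we spread each entry over many more paths than the adversary can delay.

\begin{proposition}\label{prop:sharp}
If $k\ge2$ and $\kappa=(\eta+1)k$, then $\mathcal G(T,k,\eta)\ge\kappa\ln(T/(8\kappa))$.
\end{proposition}

\begin{proof}
We may assume $T>8\kappa$. Let $T_0=\lfloor T/2\rfloor+1$ and $r=\lfloor(T-T_0)/\kappa\rfloor$, so that $r+1>T/(4\kappa)$. Take a plain layout inside $[T_0,T]$ whose left parts have $\lfloor\eta r\rfloor$ slots and whose right parts have $r$ slots. Let $m$ be the total number of slots. Put $\ell_t=\lceil(b_t-a_t)/\eta\rceil$ in left parts and $\ell_t=b_t-a_t$ in right parts. Fix integers $M,N\ge2$.

Entry $t$ is a series of $M$ stages. Each stage consists of a \emph{bundle} of $N$ parallel breakable edges with travel time $0$ and, parallel to them, a \emph{detour} edge with travel time $a_t$ and delay $b_t-a_t-\ell_t$. Exit $t$ consists of $N$ parallel breakable edges with travel time $T-b_t$. There is also a \emph{direct edge} $(v,d)$ with travel time $T-1$ and delay $0$. Set $\Gamma=N(2m-1)+1$. A path with two detours, or with a detour and the direct edge, is longer than $T$ and can be ignored.

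\claim{The instance is $k$-coverable and has distortion at most $\eta$.}
On $e^*$, every interval has the form $[a_i,b_j]$ or $[0,b_j]$, and so contains the witness of the block of $j$. The points $0$ and $a_t$ are witnesses for entry $t$; here we use $k\ge2$. The point $b_t$ serves exit $t$, and $0$ serves the direct edge. If $0<L_P(z)<L_P$, then $P$ uses a detour of a left slot $i$ and an exit $j$ with $b_j>a_i$. Then $b_j\ge b_i$, so $L_P/L_P(z)\le(b_i-a_i)/\ell_i\le\eta$.

\claim{$\OPT\ge(1-1/N)\mu/M$, where $\mu=(1+\Gamma/M)^{-1}$.}
For slot $t$, pick one edge from each bundle of its entry and one from its exit, uniformly at random. Define $M+1$ particles of mass $\mu/M$. For each stage, one particle starts at time $t-a_t$, takes the detour of this stage and the picked edges in the other stages, and leaves by $e^*$ and the picked exit edge. The last particle starts at time $0$ and takes the picked bundle edges and the direct edge. Let $f$ be the average over the picks, summed over $t$.

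Undelayed flow enters $e^*$ with mass at most $\mu$ per slot, and each delayed detour displaces mass $\mu/M$. The load is at most $\mu+\Gamma\mu/M=1$, so $f$ is feasible. All these particles survive unless they meet a broken edge. Given a scenario, let $X$ and $Y$ be the numbers of broken picks in entry $t$ and exit $t$. The number of surviving particles of slot $t$ is at least
\[
\mathbf 1[X\le1,\,Y=0]+\mathbf 1[X=0]\ge2-X-Y.
\]
Each breakable edge is picked with probability $1/N$. So the surviving mass is at least $(2m-\Gamma/N)\mu/M=(1-1/N)\mu/M$.

\claim{$\TR\le(M\sum_t1/\ell_t)^{-1}$.}
For a slot $t$ and a stage $p$, form the following scenario. Break bundle $p$ in all $m$ entries, and delay detour $p$ of entry $t$. Then isolate $t$, closing an entry by breaking a second bundle and an exit by breaking its $N$ edges. This uses exactly $\Gamma$ edges. A path with $L_P(z)>0$ must take detour $p$ of an open entry, the bottleneck, and an open exit. By Lemma~\ref{lem:layout}(b), the path determines $(t,p)$, and $L_P(z)=\ell_t$. The claim follows by summing over the scenarios as in Proposition~\ref{prop:lower}.

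\smallskip
Letting $M\to\infty$ and then $N\to\infty$ gives $\mathcal G(T,k,\eta)\ge\sum_t1/\ell_t$. Each right part contributes at least $\ln(r+1)$ to this sum. Each left part contributes at least
\[
\sum_{n=1}^{\lfloor\eta r\rfloor}\frac{\eta}{n+\eta}\ge\eta\ln\frac{\lfloor\eta r\rfloor+1+\eta}{1+\eta}\ge\eta\ln\frac{r+1}2 .
\]
The total is at least $\kappa\ln((r+1)/2)\ge\kappa\ln(T/(8\kappa))$.
\end{proof}

These constructions use a large $\Gamma$. Nevertheless, the gap is not bounded by any function of $\Gamma$ alone.

\begin{proposition}\label{prop:one}
For every $T$ there is an instance with $\Gamma=1$, delays in $\{0,\infty\}$, and gap at least $T$.
\end{proposition}

\begin{proof}
Take a path $s=v_0,v_1,\dots,v_T=d$ of breakable edges $g_j=(v_{j-1},v_j)$ with travel time $0$, and a bottleneck $(v,v')$. For $j=1,\dots,T$, add edges $(v_{j-1},v)$ and $(v',v_j)$ with travel times $T-j$ and $j-1$ and delay $0$. A path that leaves at $v_{j-1}$ and returns at $v_i$ is simple only if $i\ge j$, and shorter than $T$ only if $i\le j$. Let $P_j$ be the path with $i=j$; it has $L_{P_j}=1$. If $g_j$ is broken, then $P_j$ is the only path that delivers flow. All $P_j$ use the bottleneck, so $\TR\le1/T$. On the other hand, we can send one unit on every $P_j$ at time $0$, since these units enter the bottleneck at the distinct times $T-j$. Hence $\OPT\ge1$.
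\end{proof}

\subsection{Upper Bounds}

The proof in \cite{G} transforms dual solutions. We instead turn a general solution into a temporally repeated flow directly.

\begin{proposition}\label{prop:upper}
Every $k$-coverable instance with distortion at most $\eta$ satisfies $\OPT\le\Phi(T,\kappa)\,\TR$, where $\kappa=(\eta+1)k$.
\end{proposition}

\begin{proof}
Let $f$ be an optimal general solution. For a particle $q=(P,\theta)$, let $\ell(q)$ be the least value of $L_P(z)$ over the scenarios in which $q$ survives. Define
\[
x_P=\sum_{\theta}\frac{f_{(P,\theta)}}{\ell(P,\theta)}.
\]
In each scenario, $x_PL_P(z)$ is at least the surviving mass on $P$. Thus $\sum_Px_PL_P(z)\ge\OPT$ for all $z$, and it remains to show that $x/\Phi(T,\kappa)$ respects the capacities.

Fix an edge $e$. For $0\le t<T$, let $\ell_t$ be the least $\ell(q)$ among the particles that enter $e$ at time $t$ in scenario $\emptyset$, or $\infty$ if there are none. Feasibility of $f$ gives $\sum_{P\ni e}x_P\le u_e\sum_t1/\ell_t$.

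Suppose that $\ell_t\le j$ for an integer $j$, and let $(P,\theta)$ attain $\ell_t$. Then $\theta\le j-1$ and $L_P\le\eta j$. The interval $I_{e,P}=[t-\theta,\,t-\theta+L_P]$ contains a witness $t^*$, so
\[
t^*-\eta j\le t\le t^*+j-1 .
\]
This range contains at most $(\eta+1)j$ integers. Hence at most $\kappa j$ times $t$ have $\ell_t\le j$. The $n$-th smallest $\ell_t$ is therefore at least $\lceil n/\kappa\rceil$, and $\sum_t1/\ell_t\le\Phi(T,\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:lower}, \ref{prop:sharp} and~\ref{prop:upper} with two estimates. First, $\Phi(T,\lambda)$ is nondecreasing in $\lambda$, we have $\Phi(T,2\lambda)\le2\Phi(T,\lambda)$, and $\eta+1\le2\max\{2,\lfloor\eta\rfloor\}$. Second, for $T\ge\kappa$ we have $\Phi(T,\kappa)\le\int_0^T\min\{1,\kappa/y\}\,dy=\kappa+\kappa\ln(T/\kappa)$.
\end{proof}

\section{Instances with $T$-Bounded Path Length}
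\label{sec:bounded}

An instance has \emph{$T$-bounded path length} if $\tau(P)+\Delta(P\cap z)\le T$ for every path $P$ and scenario $z$.

\begin{theorem}\label{thm:bounded}
Every instance with $T$-bounded path length satisfies $\OPT=O(\log 2T)\cdot\TR$, with an absolute constant.
\end{theorem}

The instances in \cite[Section~4.1]{G} show that this order is best possible. With the algorithm of \cite[Section~3]{G}, we obtain a polynomial-time $O(\log T)$-approximation of the best general solution.

We let the adversary play a random scenario drawn from an optimal dual solution, and charge the surviving mass to the dual objective once for each of $O(\log T)$ time scales. Such mixed strategies are familiar from randomized network interdiction \cite{BNO}. The main obstacle is that capacities do not apply after time $T$, so they say little about particles that survive only rarely. We handle these by passing to smaller scenarios, in which they are likely to survive but are not moved far in time.

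\paragraph{The Random Scenario.}
For $\Gamma=0$ the gap is $1$ \cite{FF}. We delete all edges that lie on no path and assume $1\le\Gamma\le|E|$; all delays are then at most $T$. By the LP duality in \cite[Section~3]{G}, there are $\alpha\in\mathbb R_+^E$ and $\beta\in[0,1]^E$ with $\beta(E)\le\Gamma$ such that, for $\rho_e=\tau_e+\beta_e\Delta_e$,
\begin{equation}\label{eq:dual}
\sum_eu_e\alpha_e=\TR,\qquad S_P:=T-\rho(P)\le\alpha(P)\quad\text{for all paths }P.
\end{equation}
Increasing $\beta$ preserves this, so we assume $\beta(E)=\Gamma$.

There is a random set $z$ with $|z|=\Gamma$ and $\Pr[e\in z]=\beta_e$ that is \emph{negatively associated}; Sampford sampling has this property \cite{BJ}. We use it in the following form. If two events are decreasing in $z$ and depend on disjoint sets of edges, then the probability of their intersection is at most the product of their probabilities. From now on, $z$ denotes this random scenario. By $T$-boundedness,
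\[
L_P(z)=S_P+\sum_{e\in P}(\beta_e-z_e)\Delta_e\ge0,\qquad \EE L_P(z)=S_P .
\]
For a vertex $x$, let $r_x$ be the distance from $x$ to $d$ with respect to $\rho+\alpha$. Fix an optimal general solution $f$.

\begin{lemma}\label{lem:time}
Let $x$ be a vertex on the paths $P$ and $P'$. Then
\begin{enumerate}
\item[(a)] $|r_x-\rho(P[x,d])|\le\alpha(P)$;
\item[(b)] $\EE\,|\tau_P^x(z)-\tau_{P'}^x(z)|\le\alpha(P)+\alpha(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $r_x\le\rho(P[x,d])+\alpha(P)$. Every $s$-$d$-walk contains a path, so \eqref{eq:dual} gives $\rho(P[s,x])+\alpha(P)+r_x\ge T\ge\rho(P)$.

(b) The walk formed by $P[s,x]$ and $P'[x,d]$ contains a path $R$. As $P'$ has length at most $T$ in scenario $z$, we have $L_R(z)\ge\max\{0,\tau_{P'}^x(z)-\tau_P^x(z)\}$. Moreover, $\EE L_R(z)\le\alpha(R)\le\alpha(P[s,x])+\alpha(P'[x,d])$. Add the symmetric inequality.
\end{proof}

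\begin{lemma}\label{lem:count}
Let $A\ge1$, let $e$ be an edge, and let $z'\subseteq z$ be a random subset. Let $X$ be a set of particles $(P,\theta)$ with $e\in P$, $\theta\le A$ and $\alpha(P)\le A$. Suppose that for each of them, with probability at least $1/4$, the particle enters $e$ before time $T$ in scenario $z'$ and $\Delta(P\cap(z\setminus z'))\le48A$. Then $f(X)=O(Au_e)$.
\end{lemma}

\begin{proof}
Let $x$ be the tail of $e$, fix the path $P_0$ of one particle in $X$, and put $t_0=\tau_{P_0}^x(z)$. By Lemma~\ref{lem:time}(b) and Markov's inequality, each particle in $X$ has $|\tau_P^x(z)-t_0|\le16A$ with probability at least $7/8$. So with probability at least $1/8$, it enters $e$ in scenario $z'$ before time $T$ and within $[t_0-64A,\,t_0+17A]$. For every outcome, $z'$ is a scenario, so the mass that does this is at most $82Au_e$. Take expectations.
\end{proof}

We will use load bounds through the following observation. Suppose that each $q\in X$ is assigned a set $P_q$ of edges, and that for every $e$ the particles with $e\in P_q$ have mass $O(Au_e)$. Then, for all $g\in\mathbb R_+^E$,
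\begin{equation}\label{eq:charge}
\sum_{q\in X}f_q\,g(P_q)=O(A)\sum_eu_eg_e .
\end{equation}

\paragraph{The Structure of Delays on a Path.}
Put $\Delta^P_e=\Delta_e$ for $e\in P$ and $\Delta^P_e=0$ otherwise. Let $\delta_P$ be the $\Gamma$-th largest entry of $\Delta^P$. Let $\sigma_e=\beta_e(1-\beta_e)$ and $w_e=\sigma_e\Delta_e$. For $F\subseteq E$, fix a median $m_F$ of the delays on $F$ with respect to the weights $\sigma$, taking $m_F=0$ if $\sigma(F)=0$. Put $W_F=m_F\,\sigma(F)$.

\begin{lemma}\label{lem:structure}
For every path $P$ the following hold.
\begin{enumerate}
\item[(a)] $L_P(y)\ge(\Gamma-|y\cap P|)\,\delta_P$ for every scenario $y$.
\item[(b)] $\sum_{e\in E}\sigma_e|\Delta^P_e-\delta_P|\le S_P$.
\item[(c)] If $w(P\cap F)>5S_P$, then $m_F/2\le\delta_P\le2m_F$ and $W_F/3\le w(P\cap F)\le3W_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^*$ be a set of $\Gamma$ edges with the largest entries of $\Delta^P$. By $T$-boundedness, every scenario $y$ satisfies
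\[
L_P(y)\ge\Delta^P(y^*)-\Delta^P(y)=(\Gamma-|y|)\,\delta_P+\sum_{e\in y\triangle y^*}|\Delta^P_e-\delta_P| .
\]
Applying this to $y\cap P$ gives (a). Applying it to $z$ and taking expectations gives (b), because $\Pr[e\in z\triangle y^*]\ge\sigma_e$.

For (c), let $\omega=w(P\cap F)$. By (b), $|\omega-\delta_P\sigma(F)|\le S_P<\omega/5$, and hence $\delta_P\sigma(F)>4S_P$. If $\delta_P>2m_F$, then all $e\in F$ with $\Delta_e\le m_F$ satisfy $|\Delta_e^P-\delta_P|\ge\delta_P/2$. If $\delta_P<m_F/2$, the same holds for all $e\in F$ with $\Delta_e\ge m_F$. In either case these edges have weight at least $\sigma(F)/2$, so (b) gives $S_P\ge\delta_P\sigma(F)/4$, a contradiction. Thus $m_F/2\le\delta_P\le2m_F$. The bounds on $\omega$ now follow from $\frac45\omega\le\delta_P\sigma(F)\le\frac65\omega$.
\end{proof}

Call $P$ \emph{heavy} if $w(P)>5S_P$, and \emph{light} otherwise. We treat the two types separately. Let $D=\emptyset$ for light paths and $D=\{e:\Delta_e\le4m_E\}$ for heavy paths. A heavy path has $m_E>0$ and $m_E/2\le\delta_P\le2m_E$. Each of its edges outside $D$ therefore satisfies $\Delta_e\le2|\Delta_e-\delta_P|$. By Lemma~\ref{lem:structure}(b), both types satisfy
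\begin{equation}\label{eq:w}
w(P\setminus D)\le5S_P\le5\alpha(P).
\end{equation}

\paragraph{Scales.}
For a particle $q=(P,\theta)$, define
\[
\ell_q=\max\{\theta+1,\delta_P\},\qquad p_q=\Pr[L_P(z)\ge\ell_q].
\]
We have $\ell_q\le T$, and $p_q\ell_q\le S_P$ by Markov's inequality. Fix a type, and consider the particles of this type with $p_q>0$ and $\alpha(P)<T$. For $A>0$, let $F_A$ be the set of edges outside $D$ whose tail $x$ has $r_x>A$. Put $\gamma=2^{-9}$.

Let $A_0(q)$ be the least power of two that is at least $32(\ell_q+\alpha(P))$. The \emph{scale} of $q$ is the least power of two $A\ge A_0(q)$ with
\begin{equation}\label{eq:scale}
w(P\cap F_A)\le\gamma\,p_qA .
\end{equation}
By Lemma~\ref{lem:time}(a), $P\cap F_A=\emptyset$ for $A\ge2T$. So all scales are below $128T$.

Now fix a scale $A$. For light paths let $\hat z=z$. For heavy paths, obtain $\hat z$ from $z$ by removing $n=\lceil2A/m_E\rceil$ edges of $z\cap D$ according to a fixed rule, or all of them if there are fewer. For every particle $q$ of scale $A$,
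\begin{equation}\label{eq:trim}
\Delta(z\setminus\hat z)\le9A,\qquad\text{and}\qquad \hat z\cap D=\emptyset\ \text{ or }\ q\text{ survives in }\hat z .
\end{equation}
This is trivial for light paths. For heavy paths, $4m_En\le8A+8\delta_P\le9A$. If $\hat z\cap D\ne\emptyset$, then $n$ edges were removed, and Lemma~\ref{lem:structure}(a) gives $L_P(\hat z)\ge n\delta_P\ge A>\theta$.

Let $\varphi_q$ be the probability that $q$ survives in $z\cap F_A$, so that $\varphi_q\ge p_q$. For $K=1,2,4,\dots$, let $X_K$ be the set of particles of the fixed type and scale with $\varphi_q\ge1/K$ and $p_q\le2/K$.

\begin{lemma}\label{lem:amplify}
For each $K$ and each edge $e$, the particles of $X_K$ that use $e$ have mass $O(Au_e)$.
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^K$ be further independent copies of $z$, and put
\[
z'=\hat z\cap\bigl(D\cup(F_A\cap z^1\cap\dots\cap z^K)\bigr).
\]
With probability at least $1-(1-1/K)^K>1/2$, a given $q\in X_K$ survives in some $z^i\cap F_A$. It then survives in $z'$: by \eqref{eq:trim}, either $z'\subseteq z^i\cap F_A$, or $q$ survives already in $\hat z$.

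The edges of $P\cap(z\setminus z')$ are of three kinds. Those in $D$ have total delay at most $9A$. Those outside $D\cup F_A$ lie after the first vertex $x$ of $P$ with $r_x\le A$, so their expected total delay is at most $\rho(P[x,d])\le2A$. An edge $e'\in F_A$ lies in $z\setminus z'$ with probability at most $K\sigma_{e'}$, so the expected total delay of the third kind is at most $Kw(P\cap F_A)\le A$ by \eqref{eq:scale}. Hence $\Delta(P\cap(z\setminus z'))\le48A$ with probability at least $3/4$, and Lemma~\ref{lem:count} applies.
\end{proof}

\begin{lemma}\label{lem:onescale}
The particles of one type and one scale $A$ satisfy $\sum_qf_qp_q=O(\TR)$.
\end{lemma}

\begin{proof}
We distinguish whether $A$ was determined by $A_0(q)$ or by \eqref{eq:scale}.

\smallskip\noindent\emph{Case 1: $A=A_0(q)$.} We first show that
\begin{equation}\label{eq:case1}
p_q\le640\,\varphi_q\,\alpha(P)/A .
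\end{equation}
If $\alpha(P)\ge\ell_q$, this follows from $A<128\alpha(P)$ and $p_q\le\varphi_q$. Otherwise $A<128\ell_q$, so \eqref{eq:scale} gives $w(P\cap F_A)\le p_q\ell_q/4$. Write
\[
L_P(z)=Y+Y',\qquad Y=\sum_{e\in P\cap F_A}(\beta_e-z_e)\Delta_e .
\]
The positive and the negative part of $Y$ each have expectation at most $w(P\cap F_A)$. Thus $\Pr[Y\ge\ell_q/2]\le p_q/2$. Also, since $Y'\le L_P(z)+\max\{0,-Y\}$,
\[
\EE\max\{0,Y'\}\le S_P+p_q\ell_q/4\le\tfrac54\alpha(P).
\]
With probability at least $p_q/2$ we have $L_P(z)\ge\ell_q$ and $Y<\ell_q/2$. In that event $q$ survives in $z\cap F_A$, and $Y'\ge\ell_q/2$. These last two events are decreasing, and depend on $F_A$ and on its complement, respectively. Negative association gives $p_q/2\le\varphi_q\cdot\frac52\alpha(P)/\ell_q$, which implies \eqref{eq:case1}.

Choose the power of two $K$ with $1/K\le\varphi_q<2/K$; then $q\in X_K$. By \eqref{eq:case1}, Lemma~\ref{lem:amplify} and \eqref{eq:charge} with $g=\alpha$, the particles with a given $K$ contribute $O(\TR/K)$. The sum over $K$ is $O(\TR)$.

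\smallskip\noindent\emph{Case 2: $A>A_0(q)$.} Now $A\ge64(\ell_q+\alpha(P))$. Choose the power of two $K$ with $1/K\le p_q<2/K$; again $q\in X_K$. Let $F=F_{A/2}$. By minimality of $A$,
\[
\omega:=w(P\cap F)>\gamma A/(2K).
\]
Let $U=\{x:r_x\le A/4\}$. For $x\in U$, let $\varepsilon_x$ be the distance from $x$ to $d$ in $G[U]$ with respect to $\alpha$. Let $P[v,d]$ be the longest suffix of $P$ with all vertices in $U$.

\claim{At least one of the following holds:
\[
\text{(i) } W_F/3\le\omega\le3W_F,\qquad
\text{(ii) } \alpha(P[s,v])\ge\frac{\gamma A}{20K},\qquad
\text{(iii) } \varepsilon_v\ge\frac{\gamma A}{20K}.
\]}
Let $Q$ be a simple $v$-$d$-path in $G[U]$ with $\alpha(Q)=\varepsilon_v$, and let $y$ be the first vertex of $P$ on $Q$. Then $P[s,y]$ and $Q[y,d]$ form a path $R$ with $S_R\le\alpha(R)\le\alpha(P[s,v])+\varepsilon_v$. By Lemma~\ref{lem:time}(a), every vertex $x$ of $P[y,d]$ has $r_x\le r_y+2\alpha(P)\le A/2$. So neither $P[y,d]$ nor $Q$ contains an edge of $F$, and $R\cap F=P\cap F$. If $\omega>5S_R$, then Lemma~\ref{lem:structure}(c) applied to $R$ gives (i). Otherwise $\alpha(P[s,v])+\varepsilon_v\ge\omega/5$, which gives (ii) or (iii). This proves the claim, and we bound the three alternatives in turn.

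\smallskip
(i) Here $W_F>0$, and \eqref{eq:w} gives $\alpha(P)\ge\omega/5\ge W_F/15$. By Lemma~\ref{lem:amplify} and \eqref{eq:charge}, the particles with a given $K$ have mass $O(A\,\TR/W_F)$. Only values of $K$ with $1/K\le6W_F/(\gamma A)$ occur. Since $p_q<2/K$, summing the geometric series gives $O(\TR)$.

\smallskip
(ii) Let $e$ be an edge of $P[s,v]$, with tail $x$. The predecessor of $v$ on $P$ is not in $U$, so Lemma~\ref{lem:time}(a) gives $\rho(P[s,x])\le T-A/4+\alpha(P)$. By \eqref{eq:w} and Markov's inequality, with probability at least $1/2$,
\[
\sum_{e'\in P\setminus D}\max\{0,z_{e'}-\beta_{e'}\}\,\Delta_{e'}\le10\alpha(P).
\]
In this event, $q$ enters $e$ before time $T$ in scenario $\hat z$. Indeed, by \eqref{eq:trim} either $q$ survives in $\hat z$, or $\hat z\cap D=\emptyset$ and the entry time is at most $\theta+T-A/4+11\alpha(P)<T$.

Apply Lemma~\ref{lem:count} with $z'=\hat z$, to all values of $K$ at once. It shows that \eqref{eq:charge} holds with $P_q=P[s,v]$. Since $p_q=O(\alpha(P_q)/A)$, these particles contribute $O(\TR)$.

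\smallskip
(iii) The intervals $J_K=\bigl(\frac{\gamma A}{40K},\frac{\gamma A}{20K}\bigr]$ are disjoint for distinct powers of two. For an edge $e=(x,y)$ of $G[U]$ with $\varepsilon_y<\varepsilon_x<\infty$, let $\alpha^K_e$ be the length of $(\varepsilon_y,\varepsilon_x]\cap J_K$. For all other edges put $\alpha_e^K=0$. The triangle inequality gives $\sum_K\alpha_e^K\le\alpha_e$.

Along $P[v,d]$, the value of $\varepsilon$ goes from at least $\gamma A/(20K)$ to $0$. Hence $\alpha^K(P)\ge\gamma A/(40K)\ge\gamma Ap_q/80$. By Lemma~\ref{lem:amplify} and \eqref{eq:charge} with $g=\alpha^K$, the particles with a given $K$ contribute $O(\sum_eu_e\alpha_e^K)$. The sum over $K$ is $O(\TR)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Call a particle \emph{safe} if it survives in $z$ with probability at least $1/2$. Let $\nu$ be a median of $\Delta(z)$. Suppose that an unsafe particle $(P,\theta)$ survives in an outcome $y$ of $z$ with $\Delta(y)\ge\nu$. Then $y\not\subseteq P$. Otherwise the particle would tolerate a total delay of $\nu$, so it would survive whenever $\Delta(z)\le\nu$ and be safe. Lemma~\ref{lem:structure}(a) now gives $L_P(y)\ge\delta_P$, and hence $L_P(y)\ge\ell_q$.

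The surviving mass is at least $\OPT$ in every outcome, and $\Pr[\Delta(z)\ge\nu]\ge1/2$. Therefore
\[
\frac{\OPT}2\le\sum_{q:\,\alpha(P)\ge T}f_q\;+\sum_{\substack{q\text{ safe}\\ \alpha(P)<T}}f_q\;+\sum_{q:\,\alpha(P)<T}f_qp_q .
\]
In scenario $\emptyset$ each edge carries mass at most $Tu_e$. So the first sum is at most $\sum_qf_q\alpha(P)/T\le\TR$.

A safe particle has $\theta+1\le2\alpha(P)$ by Markov's inequality. Group the particles in the second sum by the power of two $A$ with $2\alpha(P)\le A<4\alpha(P)$; then $1\le A<4T$. By Lemma~\ref{lem:count} with $z'=z$ and by \eqref{eq:charge}, each group has mass $O(\TR)$.

The third sum ranges over two types and $O(\log2T)$ scales, each of which contributes $O(\TR)$ by Lemma~\ref{lem:onescale}.
\end{proof}

\section{Open Problems}
\label{sec:open}

Theorem~\ref{thm:main} determines the order of the gap for all $T$, $k$ and $\eta$, but gives its exact value in general only for $\eta=1$. For $k=1$ and $\eta>1$, even the coefficient of $\ln T$ remains open; it lies between $\max\{2,\lfloor\eta\rfloor\}$ and $\eta+1$.

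For $T$-bounded path length, we have settled the dependence on $T$ up to a constant, but not the dependence on $\Gamma$. The lower bound of \cite{G} has order $\log\min\{T,\Gamma+1\}$, and we do not know whether this is also an upper bound. By Proposition~\ref{prop:one}, no such bound holds for arbitrary instances.

Finally, outside the $T$-bounded case our upper bound is not an algorithm, since computing an optimal temporally repeated flow is NP-hard \cite{G,DM}. It would be interesting to achieve the factor $O(\Phi(T,(\eta+1)k))$ in polynomial time.

\begin{thebibliography}{9}
\bibitem{ACN} Y.\,P. Aneja, R. Chandrasekaran, K.\,P.\,K. Nair. Maximizing residual flow under an arc destruction. \emph{Networks} 38 (2001), 194--198.
\bibitem{BNO} D. Bertsimas, E. Nasrabadi, J.\,B. Orlin. On the power of randomization in network interdiction. \emph{Operations Research Letters} 44 (2016), 114--120.
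\bibitem{BS} D. Bertsimas, M. Sim. Robust discrete optimization and network flows. \emph{Mathematical Programming} 98 (2003), 49--71.
\bibitem{B} C. Biefel, M. Kuchlbauer, F. Liers, L. Waldm\"uller. Robust static and dynamic maximum flows. \emph{Journal of Combinatorial Optimization} 49 (2025), article 78.
\bibitem{BJ} P. Br\"and\'en, J. Jonasson. Negative dependence in sampling. \emph{Scandinavian Journal of Statistics} 39 (2012), 830--838.
\bibitem{DM} Y. Disser, J. Matuschke. The complexity of computing a robust flow. \emph{Operations Research Letters} 48 (2020), 18--23.
\bibitem{FF} L.\,R. Ford, D.\,R. Fulkerson. Constructing maximal dynamic flows from static flows. \emph{Operations Research} 6 (1958), 419--433.
\bibitem{G} C. Gottschalk, A.\,M.\,C.\,A. Koster, F. Liers, B. Peis, D. Schmand, A. Wierz. Robust flows over time: models and complexity results. \emph{Mathematical Programming} 171 (2018), 55--85. Section numbers refer to arXiv:1608.06520.
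\bibitem{M} J. Matuschke. Stronger hardness for maximum robust flow and randomized network interdiction. arXiv:2511.06505, 2025.
\end{thebibliography}

\end{document}
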